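# The second term in the Maynard–Tao variational problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_k$ be the extremal ratio that governs the Maynard–Tao sieve. We prove that $\log k-M_k$ converges, identify the limit $\lambda$ as the ground-state energy of an explicit model operator, and show that $\lambda>0.216$. The same asymptotic formula holds for the best $\varepsilon$-enlargement of the simplex. We also prove the Polymath conjecture that Maynard's operator has a positive eigenfunction for every $k$.

## 1. Introduction

Let $R_k=\{t\in[0,\infty)^k:|t|\le 1\}$, where $|t|=t_1+\dots+t_k$. Functions on $R_k$ are extended by zero. Put
$$J_i(F)=\int\Big|\int F\,dt_i\Big|^2\prod_{j\ne i}dt_j,\qquad J=\sum_{i=1}^kJ_i,\qquad M_k=\sup_{0\ne F\in L^2(R_k)}\frac{J(F)}{\|F\|^2}.$$
Thus $M_k$ is the norm of the non-negative operator $\mathcal L_kF=\sum_i\int F\,dt_i$ on $L^2(R_k)$.

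If the primes have level of distribution $\theta$ and $M_k>2m/\theta$, then every admissible $k$-tuple has infinitely many translates containing at least $m+1$ primes [1, 2]. In particular, $M_k>4m$ suffices unconditionally.

Polymath [2] also introduced a variant $M_{k,\varepsilon}$, for $0\le\varepsilon<1$. In it, $F$ is supported on $(1+\varepsilon)R_k$, and the outer integral in each $J_i$ is restricted to $(1-\varepsilon)R_{k-1}$.

### Previous results

Maynard [1] proved $M_k>\log k-2\log\log k-2$ for large $k$. Polymath [2] proved
$$\log k-O(1)\le M_k\le\frac{k}{k-1}\log k, \tag{1}$$
and also $M_{k,\varepsilon}\le\frac k{k-1}\log(2k-1)$. They found a positive eigenfunction of $\mathcal L_2$ and conjectured that one exists for every $k$ [2, §6].

The lower bound was sharpened in 2026. Roeling [3] obtained $M_k\ge\log k-C_*-o(1)$, where numerically $C_*\approx0.3343$. Lewulis [4] obtained, with a numerically evaluated constant,
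$$M_k\ge\log k-0.273572+o(1). \tag{2}$$

To my knowledge, the upper bound in (1) has not been improved. It was not known whether $\log k-M_k$ converges, or whether it might tend to $0$.

### New results

Let $\Pi$ be a Poisson point process on $(0,\infty)$ with intensity $x^{-2}dx$. Consider pairs $z=(\Pi,y)$ with $y>0$, and let $dz$ be the product of the law of $\Pi$ and Lebesgue measure $dy$. For $0<x<y$, write
$$z^{+x}=(\Pi\cup\{x\},\,y-x).$$
For real $f\in L^2(dz)$ define
$$\mathcal E(f)=\int\!\!\int_0^y\big(f(z^{+x})-f(z)\big)^2\,\frac{dx}{x}\,dz,\qquad \mathcal Q(f)=\mathcal E(f)+\int V(y)f(z)^2\,dz,$$
where $V(y)=y-1-\log y\ge0$. So $\mathcal Q$ is the energy form of a jump process in a potential. Its ground-state energy is
$$\lambda=\inf\{\mathcal Q(f):\|f\|=1\}.$$

**Theorem 1.** We have $0.216<\lambda<\infty$, and
$$M_k=\log k-\lambda+O\Big(\frac{(\log\log k)^2}{\log k}\Big).$$
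Moreover, for every $k\ge3$,
$$M_k\ge\log\big(k-1-\sqrt k\big)-\big(1+k^{-1/2}\big)\lambda. \tag{3}$$

**Theorem 2.** Uniformly for $0\le\varepsilon<1$,
$$M_{k,\varepsilon}\le(1-\varepsilon)M_{k-1}+2\varepsilon+O\Big(\frac{\log\log k}{\log k}\Big).$$
Consequently $\sup_\varepsilon M_{k,\varepsilon}=\log k-\lambda+o(1)$.

**Theorem 3 (Polymath's conjecture).** For every $k\ge2$, we have $M_k>M_{k-1}$, and $M_k$ is a simple isolated eigenvalue of $\mathcal L_k$. It has an eigenfunction $\Psi$ that is symmetric, continuous and strictly positive on $R_k$.

Theorems 1 and 2 determine the asymptotic reach of these sieve criteria. For fixed $\theta$, the least $k$ with $M_k>2m/\theta$ is
$$\big(e^{\lambda}+o(1)\big)\,e^{2m/\theta}\qquad(m\to\infty),$$
and the same holds with $\sup_\varepsilon M_{k,\varepsilon}$ in place of $M_k$.

Combining Theorem 1 with Lewulis's bound (2) gives
$$0.216<\lambda\le0.273572,\qquad 1.24<e^\lambda<1.32.$$
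The bound (2) is not used in any proof below. I do not have a closed form for $\lambda$, and I claim no new numerical record for prime gaps.

### Method

The approach comes from Mityagin and Sobolev [5], who build on Widom [6]. They find the second term of the top eigenvalue of a family of positivity improving operators by rescaling to a model operator, namely a jump generator plus a confining potential. Positivity of the top eigenfunction lets them estimate kernels pointwise.

Here the right rescaling multiplies all coordinates by $M_k\approx\log k$. Heuristically, the coordinates then behave like independent variables with density $k^{-1}(k^{-1}+x)^{-2}$. The large ones form the process $\Pi$, and $y$ is the rescaled slack $1-|t|$. The associated $1$-stable law appears in [3] for one family of trial functions.

Unlike in [5], the operators are not compact and the model is infinite-dimensional. We therefore transfer functions directly between the two problems, using $\Psi$ in both directions (§§3–4). The weighted Cauchy–Schwarz inequalities that we use follow [2, §6]. The bound $\lambda>0.216$ comes from an uncertainty principle for the model (§5).

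### Two standard facts

By scaling, a function $F$ supported in a translate of $\rho R_k$ satisfies $J(F)\le\rho M_k\|F\|^2$. Applying this in dimension $k-1$ to the slices of such an $F$ gives, for each $i$,
$$\sum_{j\ne i}J_j(F)\le\rho M_{k-1}\|F\|^2. \tag{4}$$

The Mecke formula [7, Theorem 4.1] states that
$$\mathbb E\sum_{x\in\Pi}H(\Pi,x)=\mathbb E\int_0^\infty H(\Pi\cup\{x\},x)\,\frac{dx}{x^2}$$
for measurable $H\ge0$. After translating $y$, it becomes
$$\int\sum_{x\in\Pi}H(z,x)\,dz=\int\!\!\int_0^yH(z^{+x},x)\,\frac{dx}{x^2}\,dz. \tag{5}$$
Throughout, $\int_a^y$ means $0$ when $y\le a$.

## 2. The positive eigenfunction

We first bound the essential spectrum, in the spirit of the HVZ theorem for many-body operators.

**Lemma 4.** Let $k\ge2$. If unit vectors $F_n\in L^2(R_k)$ tend weakly to $0$, then $\limsup J(F_n)\le M_{k-1}$.

*Proof.* Regard $[-1,2]^k$ as a torus. Let $\widehat F(\xi)$, $\xi\in\mathbb Z^k$, be the coefficients of $F$ in the orthonormal Fourier basis. Then $J_j(F)=3\sum_{\xi_j=0}|\widehat F(\xi)|^2$.

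Let $T_i$ be the Fourier multiplier with symbol $m_i(\xi)=|\xi_i|/\|\xi\|_2$, where $m_i(0)=0$. We have $\sum_im_i^2=1$ away from $0$, and $\widehat F_n(0)\to0$. Also $J_i(T_iF)=0$. Hence
$$J(F_n)=\sum_i\sum_{j\ne i}J_j(T_iF_n)+o(1).$$

For every continuous function $w$ on the torus, the commutator $[T_i,w]$ is compact. For a character this holds because $m_i(\xi+\xi_0)-m_i(\xi)\to0$ as $\xi\to\infty$. The general case follows by uniform approximation.

Given $\rho>1$, choose a continuous $w$ with $0\le w\le1$ and $w=1$ on $R_k$, supported inside the cube and in a translate of $\rho R_k$. Since $F_n=wF_n$, we get $\|T_iF_n-wT_iF_n\|\to0$. By (4),
$$J(F_n)\le\rho M_{k-1}\sum_i\|wT_iF_n\|^2+o(1)\le\rho M_{k-1}+o(1).$$
Let $\rho\to1$. ∎

### Proof of Theorem 3

**Existence.** We use induction on $k$. Let $G$ be a real unit maximizer for $M_{k-1}$. For $k=2$ take $G=1$, with $M_1=1$. Put
$$G_\tau(t')=(1-\tau)^{-(k-1)/2}\,G\big(t'/(1-\tau)\big).$$
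Choose $\tau_0\in(0,1)$ so that $\langle G_\tau,G\rangle\ge\frac12$ for $0\le\tau\le\tau_0$. Set
$$F(t',\tau)=\tau^{-1}G_\tau(t')\,\mathbf 1_{[\tau_0e^{-N},\,\tau_0]}(\tau).$$
This function is supported in $R_k$, and
$$\sum_{j<k}J_j(F)=M_{k-1}\big(\|F\|^2-N\big),\qquad J_k(F)\ge N^2/4.$$
Taking $N>4M_{k-1}$ gives $M_k>M_{k-1}$. By Lemma 4 and Weyl's criterion, $M_k$ is not in the essential spectrum. It is therefore an isolated eigenvalue.

**Continuity.** Let $\mathcal L_kF=M_kF$. For $A\subseteq\{1,\dots,k\}$, define
$$F_A(t_A)=F(t_A,\cdot)\in L^2([0,1]^{A^c}).$$
We show by induction on $\#A$ that $F_A$ has a continuous version on $R_{\#A}$. The case $A=\emptyset$ is trivial.

For $A\ne\emptyset$, let $P(t_A)$ be multiplication by the indicator of $\{|t_{A^c}|\le1-|t_A|\}$. Put
$$K(t_A)=P(t_A)\Big(\sum_{j\notin A}\int_0^1dt_j\Big)P(t_A).$$
Both families are strongly continuous on $R_{\#A}$, and $\|K(t_A)\|\le M_{k-1}<M_k$. For almost every $t_A$, the eigenvalue equation reads
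$$\big(M_k-K(t_A)\big)F_A(t_A)=P(t_A)\sum_{i\in A}\int_0^1F_{A\setminus\{i\}}(t_{A\setminus\{i\}})\,dt_i.$$
The right side is continuous by induction. The Neumann series then gives a continuous version of $F_A$.

Taking $A=\{1,\dots,k\}$ shows that $F$ is continuous on $R_k$. The eigenvalue equation then holds everywhere.

**Positivity and simplicity.** If $F$ is a real eigenfunction for $M_k$, then $J(|F|)\ge J(F)$, so $|F|$ is one too. If $|F|$ vanishes at $t$, the equation forces it to vanish on every axis-parallel chord of $R_k$ through $t$. Any two points are joined by a chain of such chords, via the origin. So $F$ vanishes nowhere.

Two independent eigenfunctions would have a non-zero linear combination that vanishes at a point. Hence the eigenvalue is simple, and its positive eigenfunction is symmetric. ∎

## 3. The upper bound for $M_k$

We use $\Psi$ to construct a trial function for $\mathcal Q$. Let $k$ be large, and put
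$$L=M_k,\quad D=\log L,\quad \eta=L^{-1},\quad \delta=L^{-3},\quad \ell=\log(1+k\delta).$$
By (1), $\ell=L-3D+O(1)$. In particular $\ell\le L$.

### Step 1: rescaling and smoothing

Give the space of finite sets $X\subset(0,\infty)$ the measure $dX$ that equals $dx_1\cdots dx_n/n!$ on $n$-element sets. Write $|X|$ for the sum of the elements of $X$, and $X\cup x$ for $X\cup\{x\}$. For $H\ge0$,
$$\int\sum_{x\in X}H(X,x)\,dX=\int\!\!\int_0^\infty H(X\cup x,x)\,dx\,dX. \tag{6}$$

Let $F(X)=c\,\Psi(X/L)$ if $\#X=k$, and $F(X)=0$ otherwise. Choose $c>0$ so that $\|F\|=1$. By symmetry and scaling, the function $G(X)=\int F(X\cup x)\,dx$ satisfies $\|G\|^2=LM_k=L^2$.

Choose a smooth $\chi\ge0$ supported in $[\eta,2\eta]$, with $\|\chi\|_2=1$ and $\|\chi'\|_2=O(L)$. For $y\in\mathbb R$ set
$$\Phi(X,y)=F(X)\,\chi(y+|X|-L).$$
Then $\|\Phi\|=1$. On the support of $\Phi$ we have $y\ge\eta$ and $y+|X|\le L+2\eta$.

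The function
$$\int_0^\infty\Phi(X\cup x,y-x)\,dx=G(X)\,\chi(y+|X|-L)$$
has norm $L$. Write it as $\Phi_0+\Phi_1+\Phi_2$, where
$$\Phi_0=\int_0^\delta\Phi(X\cup x,y)\,dx,\qquad \Phi_1=\int_\delta^L\Phi(X\cup x,y-x)\,dx,$$
$$\Phi_2=\int_0^\delta\big(\Phi(X\cup x,y-x)-\Phi(X\cup x,y)\big)\,dx.$$

Cauchy–Schwarz gives, for any $H$,
$$\Big(\int_0^\delta H\,dx\Big)^2\le\ell\int_0^\delta(x+k^{-1})H^2\,dx. \tag{7}$$
By (6) and (7),
$$\|\Phi_2\|^2\le\ell\,(L+1)\,\delta^2\|\chi'\|_2^2=O(L^{-2}).$$
Therefore
$$\|\Phi_0+\Phi_1\|^2\ge L^2-O(1). \tag{8}$$

### Step 2: integrating out the small coordinates

Split $X=U\cup S$, with $U\subset(\delta,\infty)$ and $S\subset(0,\delta]$. Then $dX=dU\,dS$. Define
$$u(U,y)=\Big(\int\Phi(U\cup S,y)^2\,dS\Big)^{1/2},\qquad v(U,y)=\int_\delta^Lu(U\cup x,y-x)\,dx,$$
$$\bar s=\iint(y+|U|)\,u^2\,dU\,dy.$$
Note that $\|u\|=1$.

Apply (7), and then (6) in the variable $S$. Since $\#S\le k$ and $|S|\le L+2\eta-y-|U|$ on the support of $\Phi$,
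$$\int\Phi_0^2\,dS\le\ell\,(L+1+2\eta-y-|U|)\,u^2.$$
Minkowski's inequality gives $\int\Phi_1^2\,dS\le v^2$. Use Cauchy–Schwarz in $S$ for the cross term in (8). This yields
$$L^2-O(1)\le\ell\,(L+1+2\eta-\bar s)+2\sqrt{\ell(L+2)}\,\langle u,v\rangle+\|v\|^2. \tag{9}$$

Cauchy–Schwarz with weight $x$, together with (6), gives
$$\|v\|^2\le\log(L/\delta)\iint|U|\,u^2\,dU\,dy\le4D\bar s.$$
Since $\ell\le L$, inequality (9) implies
$$(\ell-4D)\,\bar s\le O(L)+O\big(L\sqrt{D\bar s}\,\big).$$
Hence $\bar s=O(D)$ and $\|v\|=O(D)$. Dividing (9) by $L$ and using $\ell/L=1+O(D/L)$, we obtain
$$L\le\ell+1-\bar s+2\langle u,v\rangle+O(D^2/L). \tag{10}$$

### Step 3: the trial function

The random set $U=\Pi\cap(\delta,\infty)$ has law $p(U)\,dU$, where $p(U)=e^{-1/\delta}\prod_{x\in U}x^{-2}$. Put
$$f(\Pi,y)=u(U,y)/\sqrt{p(U)}.$$
Then $\|f\|=1$. For $x>\delta$ we have $f(z^{+x})=x\,u(U\cup x,y-x)/\sqrt{p(U)}$.

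Recall that $u$ vanishes for $y<\eta$, and that $\eta>\delta$. By (6), the range $x>\delta$ contributes to $\mathcal E(f)$ exactly
$$\iint\!\!\int_\delta^y\big(x\,u(U\cup x,y-x)-u(U,y)\big)^2\,\frac{dx}x\,dU\,dy=\iint\Big(|U|+\log\frac y\delta\Big)u^2\,dU\,dy-2\langle u,v\rangle.$$

For $x\le\delta$, the triangle inequality in $L^2(dS)$ gives
$$\|u(\cdot,\cdot-x)-u\|\le\|\Phi(\cdot,\cdot-x)-\Phi\|\le x\|\chi'\|_2.$$
So this range contributes $O(L^{-4})$. Adding the potential term,
$$\mathcal Q(f)=\bar s-2\langle u,v\rangle-1-\log\delta+O(L^{-4}).$$

In particular $\lambda<\infty$. Combining this with (10),
$$M_k+\lambda\le L+\mathcal Q(f)\le\ell-\log\delta+O(D^2/L)=\log k+O(D^2/L).$$
This is the upper bound in Theorem 1. ∎

## 4. The lower bound for $M_k$

Let $k\ge3$, $\|f\|=1$ and $Q=\mathcal Q(f)<\infty$. Write $\langle H\rangle=\int Hf^2\,dz$ and $f^+=f(z^{+x})$. List the points of $\Pi$ as $x_1>x_2>\cdots$.

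An added point $x$ is among the $n$ largest exactly when $x>x_n$. So (5) gives
$$\int\!\!\int_{x_n}^y(f^+)^2\,\frac{dx}x\,dz=\langle x_1+\dots+x_n\rangle. \tag{11}$$

We first check finiteness. Since $Q<\infty$, we have $\langle y+|\log y|\rangle<\infty$. By (5),
$$\Big\langle\sum_{x\in\Pi,\ x>1}x\Big\rangle=\int\!\!\int_1^y(f^+)^2\,\frac{dx}x\,dz\le2Q+2\langle\log^+y\rangle<\infty.$$
So (11) is finite. The inequality $f^2\le2(f^+)^2+2(f^+-f)^2$ then shows that $\langle\log^+(y/x_n)\rangle$ is finite too.

Keep only the range $x>x_{k+1}$ in $\mathcal E(f)$ and expand the square. This gives
$$Q\ge\Big\langle\sum_{j\le k+1}x_j+\log^+\frac y{x_{k+1}}+V(y)\Big\rangle-2A-2A', \tag{12}$$
where
$$A=\int\!\!\int_{x_k}^yff^+\,\frac{dx}x\,dz,\qquad A'=\int\!\!\int_{x_{k+1}}^{\min(x_k,y)}ff^+\,\frac{dx}x\,dz.$$

Put $\xi=\langle x_{k+1}\rangle$. Write $ff^+=(f^+)^2+f^+(f-f^+)$. By (11) and Cauchy–Schwarz,
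$$2A'\le2\xi+2\sqrt{\xi Q}\le(2+\sqrt k)\,\xi+Q/\sqrt k. \tag{13}$$

To bound $A$, map the $k$ largest points into the simplex. Define
$$\rho(z)=y+\sum_{j\le k}(x_j-x_{k+1}),\qquad t(z)=\Big(\frac{x_j-x_{k+1}}{\rho(z)}\Big)_{j\le k}.$$
The point $t(z)$ lies in the interior of $R_k$. For $i\le k$ define the positive weight
$$W(z,x_i)=\rho(z)\,\frac{\big(\int\Psi\,dt_i\big)(t(z))}{\Psi(t(z))}.$$
It satisfies
$$\sum_{i\le k}W(z,x_i)=M_k\,\rho(z),\qquad \int_{x_k}^y\frac{dx}{W(z^{+x},x)}=1\quad\text{if }y>x_k. \tag{14}$$

The first identity is the eigenvalue equation. For the second, let $x_k<x<y$. The $(k+1)$-st point of $z^{+x}$ is $x_k$, so
$$\rho(z^{+x})=y-x_k+\sum_{j<k}(x_j-x_k),$$
which does not depend on $x$. Up to order, $k-1$ coordinates of $t(z^{+x})$ are therefore fixed. The remaining one, $(x-x_k)/\rho(z^{+x})$, runs over the whole chord of $R_k$. The identity now follows from the symmetry of $\Psi$.

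Integrate the inequality
$$\frac{2ff^+}x\le\frac{M_kf^2}{W(z^{+x},x)}+\frac{W(z^{+x},x)\,(f^+)^2}{M_k\,x^2}$$
over $x_k<x<y$ and over $z$. By (5) and (14),
$$2A\le M_k+\langle\rho\rangle. \tag{15}$$

Finally, $y+\sum_{j\le k+1}x_j-\rho=(k+1)x_{k+1}$. Jensen's inequality gives $\langle\log^+(y/x_{k+1})-\log y\rangle\ge-\log\xi$. So (12), (13) and (15) yield
$$M_k+(1+k^{-1/2})\,Q\ge(k-1-\sqrt k)\,\xi-1-\log\xi\ge\log(k-1-\sqrt k).$$
Taking the infimum over $f$ proves (3). Together with §3, this proves the asymptotic formula. ∎

## 5. Proof that $\lambda>0.216$

The trivial bound $\mathcal Q\ge0$ corresponds to the upper bound in (1). To improve it, we expand a square involving a creation operator, as in the usual proof of the uncertainty principle.

Let $\|f\|=1$ and $\mathcal Q(f)<\infty$. Replacing $f$ by $|f|$, we may assume $f\ge0$. Fix
$$\mu=0.3,\qquad a=2.54,\qquad b=2.05,\qquad g(y)=a-b\,(0.955\,y)^{1/3}.$$
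Since $\int yf^2\,dz<\infty$, we have $gf\in L^2$. Define
$$Bf(z)=\mu\sum_{x\in\Pi}\frac{x^{3/2}}{\sqrt{x+y}}\;f(\Pi\setminus\{x\},\,y+x).$$

### Step 1: expanding $\|Bf-gf\|^2$

In $\|Bf\|^2$, apply (5) once to the diagonal terms and twice to the off-diagonal terms. All terms are non-negative. Substituting $x=sy$ and $x'=s'y$ gives
$$\|Bf\|^2=\mu^2\int\bigg[\frac y2\,f(z)^2+\iint_{s+s'<1}\frac{f(z^{+sy})\,f(z^{+s'y})}{\sqrt{s(1-s)\,s'(1-s')}}\,ds\,ds'\bigg]dz. \tag{16}$$

Put
$$h(s)=f(z^{+sy})-f(z),\qquad e(z)=\int_0^1h(s)^2\,\frac{ds}s,\qquad \omega(\sigma)=\frac{\arcsin\sqrt\sigma}{\sqrt\sigma}.$$
Then $\int e\,dz=\mathcal E(f)$. We use three elementary integrals:
$$\iint_{s+s'<1}\frac{ds\,ds'}{\sqrt{s(1-s)s'(1-s')}}=\frac{\pi^2}2,\qquad \iint_{s+s'<1}\frac{ds\,ds'}{(1-s)(1-s')}=\frac{\pi^2}6,$$
$$\int_0^{1-s}\frac{ds'}{\sqrt{s'(1-s')}}=2\arcsin\sqrt{1-s}.$$

Insert $f(z^{+sy})=f+h(s)$ in (16), and bound the term $h(s)h(s')$ by Cauchy–Schwarz. The double integral is then at most
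$$\frac{\pi^2}2f^2+4f\int_0^1\frac{h(s)}{\sqrt s}\,\omega(1-s)\,ds+\frac\pi{\sqrt6}\,e.$$
In particular $Bf\in L^2$. Another application of (5) gives
$$\langle Bf,gf\rangle=\mu\int f(z)\int_0^1\frac{g(y(1-s))}{\sqrt s}\,\big(f(z)+h(s)\big)\,ds\,dz.$$

In the resulting upper bound for $\|Bf-gf\|^2$, the terms linear in $h$ satisfy
$$2\mu f\int_0^1\frac{h(s)}{\sqrt s}\big(2\mu\,\omega(1-s)-g(y(1-s))\big)\,ds\le\Big(1-\frac{\pi\mu^2}{\sqrt6}\Big)e+0.102\,C(y)f^2,$$
where
$$C(y)=\int_0^1\big(g(y\sigma)-2\mu\,\omega(\sigma)\big)^2\,d\sigma.$$
Here we used Cauchy–Schwarz and $\mu^2/(1-\pi\mu^2/\sqrt6)=0.10174\ldots<0.102$.

Collecting terms,
$$0\le\|Bf-gf\|^2\le\mathcal E(f)+\int P(y)f^2\,dz,$$
with
$$P(y)=\frac{\mu^2y}2+\frac{\pi^2\mu^2}2-2\mu\int_0^1\frac{g(y(1-s))}{\sqrt s}\,ds+g(y)^2+0.102\,C(y).$$
Hence
$$\lambda\ge\inf_{y>0}\big(V(y)-P(y)\big). \tag{17}$$

### Step 2: reduction to a quadratic polynomial

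Put $t=(0.955\,y)^{1/3}$, so that $g(y\sigma)=a-bt\sigma^{1/3}$. This is the Wilson–Hilferty cube-root substitution.

The function $V(t^3)=t^3-1-3\log t$ and its derivative vanish at $t=1$. Its second derivative is $6t+3t^{-2}\ge9$. Since $1-\mu^2/2=0.955$,
$$V(y)-\frac{\mu^2y}2=V(t^3)+\log0.955\ge\frac92(t-1)^2+\log0.955.$$

Let
$$\beta=\int_0^1s^{-1/2}(1-s)^{1/3}\,ds=\frac{\Gamma(1/2)\,\Gamma(4/3)}{\Gamma(11/6)}=1.682618\ldots$$
The substitution $\sigma=\sin^2\phi$ gives
$$\int_0^1\omega\,d\sigma=\pi-2,\qquad \int_0^1\sigma^{1/3}\omega\,d\sigma=\frac35(\pi-\beta),$$
$$\int_0^1\omega^2\,d\sigma=2\int_0^{\pi/2}\phi^2\cot\phi\,d\phi=\frac{\pi^2}2\log2-\frac74\zeta(3)=1.316944\ldots$$
Therefore
$$C(y)=a^2-\frac32abt+\frac35b^2t^2-4\mu\Big((\pi-2)a-\frac35(\pi-\beta)\,bt\Big)+4\mu^2\int_0^1\omega^2\,d\sigma,$$
and so
$$C(y)\le3.4462-5.657\,t+2.5215\,t^2.$$

It follows that
$$\begin{aligned}
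V(y)-P(y)&\ge\frac92(t-1)^2+\log0.955-0.045\,\pi^2+0.6\,(2a-\beta bt)-(a-bt)^2-0.102\,C(y)\\
&\ge0.0403\,t^2-0.0787\,t+0.2547\\
&\ge0.2547-\frac{0.0787^2}{0.1612}>0.2162.
\end{aligned}$$
By (17), $\lambda>0.216$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $k$ be large and put $n=k-1$. Replace $F$ by
$$\Big(\frac1{k!}\sum_\pi F(\pi t)^2\Big)^{1/2},$$
where $\pi$ runs over the permutations of the coordinates. This preserves the norm, and by Cauchy–Schwarz it does not decrease the numerator of $M_{k,\varepsilon}$. So we may take $F$ symmetric, non-negative and of norm $1$.

By duality, the numerator equals
$$\Big\langle F,\ k^{-1/2}\sum_iG(t^{(i)})\Big\rangle^2$$
for some symmetric unit vector $G\ge0$ supported in $(1-\varepsilon)R_n$. Here $t^{(i)}$ is $t$ with its $i$-th coordinate removed.

Apply Cauchy–Schwarz and expand the square. Since $G\ge0$, we may drop the constraint $|t|\le1+\varepsilon$ in the off-diagonal terms. So the numerator is at most
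$$\frac1k\int_{(1+\varepsilon)R_k}\Big(\sum_iG(t^{(i)})\Big)^2dt\le\int(1+\varepsilon-|t'|)\,G(t')^2\,dt'+J(G).$$

Rescale $G$ to a unit vector $\widetilde G\in L^2(R_n)$, and put $Y=\int(1-|t|)\,\widetilde G^2\,dt$. The right side equals
$$2\varepsilon+(1-\varepsilon)\big(Y+J(\widetilde G)\big).$$

Let $c=1/\log n$ and $\ell'=\log(1+n/c)$. Cauchy–Schwarz with the weights $t_i+c/n$ gives $J(\widetilde G)\le\ell'(1+c-Y)$. Hence, by (1),
$$Y+J(\widetilde G)\le1+c+\Big(1-\frac1{\ell'}\Big)M_n=M_n+c+\frac{\ell'-M_n}{\ell'}=M_n+O\Big(\frac{\log\log k}{\log k}\Big).$$

This proves the stated inequality. The formula for $\sup_\varepsilon M_{k,\varepsilon}$ follows from Theorem 1, because $M_{k,0}=M_k$ and $M_{k-1}\ge2$ for large $k$. ∎
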